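\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\def\co{\colon\thinspace}

\begin{document}
\title{Connected trees and the images of Lie polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

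\begin{abstract}
We disprove the L'vov--Kaplansky conjecture for simple Lie algebras. In characteristic zero, every split simple Lie algebra which is not simply laced admits a multilinear Lie polynomial whose image is not a vector space. On $so_{2n+1}$, this image can be the set of matrices of rank at most $2$.
We also show that Borel's dominance theorem for word maps fails for Lie polynomials, in particular on $sl_n$ for every $n\ge 3$.
Both results rest on a property of weight systems, which for $sl_2$ follows from the work of Meilhan and Suzuki: every invariant tensor, once multiplied by a suitable nonzero invariant tensor, is a combination of connected tree Jacobi diagrams.
\end{abstract}

\maketitle

\section{Introduction}

A Lie polynomial $P$ in $m$ variables defines a map $P\co \g^m\to \g$ for every Lie algebra $\g$.
When $\g$ is simple, the study of the image of this map is guided by two statements from neighbouring subjects.
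The first is the L'vov--Kaplansky conjecture, which predicts that the image of a multilinear associative polynomial on a matrix algebra is a vector space; see \cite{KMRY} for a survey.
Its generalized form makes the same prediction for every finite-dimensional simple algebra \cite{KMPR}, and the case of Lie algebras is studied in \cite{Sp,AEV,KMR2}.
The second is Borel's theorem \cite{Bo}, by which every nontrivial word map on a connected semisimple algebraic group is dominant.
We show that both statements fail for Lie polynomials. All fields in this paper have characteristic zero.

The first question is really one of surjectivity, because of the following standard fact.
\begin{lemma}\label{lem:span}
Let $P$ be a multilinear Lie polynomial which is not an identity of the simple Lie algebra $\g$. Then the values of $P$ span $\g$.
Hence the image of $P$ is a vector space if and only if $P$ is surjective.
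\end{lemma}
\noindent (The short proof is recalled in Section \ref{sec:span}.)

The results known so far support both statements.
The Lie version of the L'vov--Kaplansky conjecture holds for $sl_2$ \cite{KMR1,Ma}. For polynomials of degree at most $4$, it was verified on $sl_n$ by \v{S}penko \cite{Sp}, and on $su(n)$ and $so(n)$ by Anzis, Emrich and Valiveti \cite{AEV}.
Bandman, Gordeev, Kunyavski\u{\i} and Plotkin \cite{BGKP} proved that a Lie polynomial is dominant on a split simple Lie algebra $\g$ provided that it is not an identity of $sl_2$.
This leaves open the full analogue of Borel's theorem, in which $P$ is only assumed not to be an identity of $\g$.
Non-surjective Lie polynomials on $sl_2$ are given in \cite{BGKP,KMR2}, but they are dominant and not multilinear.

Here is our main result.
\begin{theorem}\label{main}
Let $\g$ be a split simple Lie algebra over $\mathbb{Q}$ which is not simply laced.
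There is a multilinear Lie polynomial $P$ with rational coefficients whose image on $\g\otimes K$ is not a vector space, for any field $K$.
More precisely, $P$ is not an identity of $\g$, and it can be chosen as follows.
\begin{itemize}
\item[\rm{(i)}] For $\g=so_{2n+1}$, $n\ge 2$, the image of $P$ is the set of elements of rank at most $2$.
\item[\rm{(ii)}] For $\g=sp_{2n}$, $n\ge 2$, the image of $P$ contains no non-nilpotent element of rank $2$.
\item[\rm{(iii)}] For $\g$ of type $F_4$ or $G_2$, the image of $P$ lies in a closed subvariety of codimension at least $3$.
\end{itemize}
\end{theorem}

In each case, $P$ factors through a skew-symmetric bilinear map $V\times V\to\g$, where $V$ is the irreducible module whose highest weight is the highest short root.
The image of such a map has dimension at most $2\dim V-3$. Table \ref{table1} shows that this rules out surjectivity except in type $C_n$, $n\ge3$, where a different argument is needed.

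\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $B_n$ & $C_n$ & $F_4$ & $G_2$\\
\hline
$\dim V$ & $2n+1$ & $2n^2-n-1$ & $26$ & $7$\\
\hline
$2\dim V-3$ & $4n-1$ & $4n^2-2n-5$ & $49$ & $11$\\
\hline
$\dim\g$ & $n(2n+1)$ & $n(2n+1)$ & $52$ & $14$\\
\hline
\end{tabular}
\end{center}
\caption{The dimensions involved in Theorem \ref{main}.}\label{table1}
\end{table}

By Borel's theorem, every element of a complex connected semisimple group is a product of two values of any nontrivial word.
Likewise, Bre\v{s}ar and \v{S}emrl \cite{BS} proved that every traceless complex matrix is a sum of two differences of values of any polynomial which is neither an identity nor central.
No uniform bound of this kind holds for Lie polynomials.
\begin{corollary}\label{cor:waring}
For every $n\ge 2$, there is a multilinear Lie polynomial such that every element of $so_{2n+1}$ is a sum of $n$ of its values, while a generic element is not a linear combination of fewer than $n$ values.
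\end{corollary}

Parts (i) and (iii) of Theorem \ref{main} already answer the dominance question in the negative.
If we give up multilinearity, we obtain examples in more types.
\begin{theorem}\label{dominance}
Let $\g$ be a simple Lie algebra over an algebraically closed field, of one of the following types:
$A_n$ or $B_n$ with $n\ge2$; $C_n$ or $D_n$ with $n$ not a power of $2$; $F_4$ or $G_2$.
Then there is a multihomogeneous Lie polynomial which is not an identity of $\g$, and whose image is not Zariski dense in $\g$.
\end{theorem}

The proofs use the language of weight systems.
Multilinear Lie polynomials are combinations of connected tree Jacobi diagrams, and the weight system $W$ of $\g$ maps the space $\cC_n$ of such trees with $n$ labeled leaves to the space $\inv(\g^{\otimes n})$ of tensors invariant under all automorphisms of $\g$.
It is much easier to build invariant tensors with a prescribed behaviour than to build Lie polynomials. The following result lets us pass from the former to the latter.
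\begin{theorem*}[see Theorem \ref{absorb}]
Let $\g$ be absolutely simple. For every $t\in\inv(\g^{\otimes n})$, $n\ge2$, there is a nonzero tensor $c\in\inv(\g^{\otimes l})$, for some $l\ge 1$, such that
$$ t\otimes c\in W(\cC_{n+l}). $$
\end{theorem*}
The factor $c$ is a scalar function of new variables, so it does not change the image of the multilinear map defined by $t$.

The idea comes from the work of Meilhan and Suzuki \cite{MS} on $sl_2$.
They show that the invariant tensors have a basis made of forests, the Riordan trees \cite[Theorem 3.2]{MS}. They then use the Chmutov--Varchenko relation \cite{CV} to turn any forest with a trivalent vertex into a combination of connected trees \cite[Lemma 3.4]{MS}.
Thus for $sl_2$ one can take for $c$ the tree with three leaves.
We follow the same two steps for a general $\g$.
The Chmutov--Varchenko relation is then not available, and we replace it by the method of trace absorption of Razmyslov and Zubrilin \cite{Ra,Zu}.
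We claim no novelty for this method. Theorem \ref{absorb} is close to results in \cite{Ra}, and trace polynomials were used to construct non-multilinear examples on matrices in \cite{KMR1}.
Its application to Theorems \ref{main} and \ref{dominance} is, to our knowledge, new.

\begin{remark}\label{rem:scope}
We do not settle the multilinear question for simply laced Lie algebras, and we say nothing about the original conjecture on matrix algebras.
A counterexample on $sl_n$ would disprove the latter as well.
Our polynomials are not written out, and we make no attempt to minimize their degrees.
\end{remark}

The paper has three more sections.
Section \ref{sec:2} sets up the dictionary between trees and Lie polynomials.
In Section \ref{sec:3} we state Theorem \ref{absorb} and deduce the results above from it.
Section \ref{sec:4} contains the proof of Theorem \ref{absorb}.

\section{Jacobi diagrams and Lie polynomials}\label{sec:2}

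This section fixes the notation and proves Lemma \ref{lem:span}.

\subsection{The Lie algebra $\g$ and its covariants}\label{sec:cov}

Let $K$ be a field with algebraic closure $\Kb$, and let $\g$ be an absolutely simple Lie algebra over $K$.
We write $d$ for its dimension, $\kappa(x,y)=\tr(\ad x\,\ad y)$ for its Killing form, and $G=\Aut(\g\otimes\Kb)$ for its full automorphism group.

The identity component of $G$ is the adjoint group, and it is equal to $G$ when $\g$ is not simply laced.
For $so_N$ with $N\ge 6$ even and $N\neq8$, the group $G$ is $PO_N$.
For $sl_n$, it is generated by $PGL_n$ and the map $x\mapsto -x^{T}$.

\begin{definition}
A \emph{covariant} is a polynomial map $F\co\g^m\to\g$ whose extension to $\Kb$ commutes with the action of $G$.
It is \emph{multihomogeneous} if it is homogeneous in each of its $m$ variables.
\end{definition}

Every Lie polynomial defines a covariant.
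We identify $\g$ with its dual by $\kappa$, and we regard $\inv(\g^{\otimes n})$ as the space of $G$-invariant $n$-linear forms on $\g$. The formula
\begin{equation}\label{eq:dict}
t(x_0,x_1,\ldots,x_m)=\kappa\bigl(x_0,F(x_1,\ldots,x_m)\bigr)
\end{equation}
identifies multilinear covariants in $m$ variables with elements of $\inv(\g^{\otimes (m+1)})$.

\subsection{Trees and the weight system}\label{sec:trees}

A \emph{Jacobi diagram} is a finite graph with vertices of valence $1$ or $3$, with a cyclic order of the half-edges at each trivalent vertex.
We only need diagrams without cycles. We call them \emph{forests}, and we call the connected ones \emph{connected trees}.
The connected trees with two and three leaves are the \emph{strut} and the \emph{tripod}.
Let $\cC_n$ be the space spanned by connected trees with $n$ leaves carrying $n$ fixed distinct labels, modulo the AS and IHX relations.

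The \emph{weight system} $W$ assigns an invariant tensor to each labeled forest.
One places the form $\kappa([x,y],z)$ at each trivalent vertex, and contracts along the edges using $\kappa$.
A strut is sent to $\kappa$, and a disjoint union to a tensor product.

A connected tree $T$ with leaves labeled $0,\ldots,m$ can be rooted at the leaf $0$. It then describes an iterated bracket $P_T$ of $x_1,\ldots,x_m$, and
$$ W(T)=\kappa\bigl(x_0,P_T(x_1,\ldots,x_m)\bigr). $$
So, under (\ref{eq:dict}), the subspace $W(\cC_{m+1})$ consists of the covariants given by multilinear Lie polynomials.
The weight of a forest is a product of functions $\kappa(P,Q)$, where $P$ and $Q$ are iterated brackets.

\subsection{The span of the values}\label{sec:span}

\begin{proof}[Proof of Lemma \ref{lem:span}]
For $a\in\g$, the map $\ad a$ is a derivation, so
$$ [a,P(x_1,\ldots,x_m)]=\sum_{i} P(x_1,\ldots,[a,x_i],\ldots,x_m). $$
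The span of the values of $P$ is thus a nonzero ideal of $\g$.
\end{proof}

\section{Invariant tensors and the images of Lie polynomials}\label{sec:3}

We first state the result which turns covariants into Lie polynomials. We then construct the covariants needed for Theorems \ref{main} and \ref{dominance}.

\subsection{From covariants to connected trees}

\begin{theorem}\label{absorb}
Let $F\co\g^m\to\g$ be a nonzero multihomogeneous covariant.
There are an integer $l\ge1$, a nonzero form $c\in\inv(\g^{\otimes l})$, and a multihomogeneous Lie polynomial $P$ with coefficients in $K$, such that
\begin{equation}\label{eq:absorb}
P(x_1,\ldots,x_m,y_1,\ldots,y_l)=c(y_1,\ldots,y_l)\,F(x_1,\ldots,x_m)
\end{equation}
on $\g^{m+l}$. If $F$ is multilinear, then so is $P$.
\end{theorem}
The proof is given in Section \ref{sec:4}.
By Section \ref{sec:trees}, the multilinear case is the statement given in the introduction.

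A nonzero multilinear form takes every value in $K$. Hence the image of $P$ is $K\cdot F(\g^m)$, and it is equal to the image of $F$ when $F$ is multilinear.
Since (\ref{eq:absorb}) is a polynomial identity, this remains true over every extension of $K$.

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{absorb} over $\mathbb{Q}$ and Lemma \ref{lem:span}, it is enough to find in each case a nonzero multilinear covariant $F$, defined over $\mathbb{Q}$, whose image has the stated property.

\begin{proof}[Proof of Theorem \ref{main} (i) and Corollary \ref{cor:waring}]
Let $E$ be the standard module of $so_{2n+1}$, and identify $\g$ with $\Lambda^2E$. Here $G=SO_{2n+1}$.
A volume form and the quadratic form give a $G$-equivariant isomorphism $*\co\Lambda^{2n}E\to E$. Set
$$ \pi(x_1,\ldots,x_n)=*(x_1\wedge\cdots\wedge x_n)\in E $$
and
$$ F(x_1,\ldots,x_{2n})=\pi(x_1,\ldots,x_n)\wedge\pi(x_{n+1},\ldots,x_{2n})\in\Lambda^2E. $$
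This is a multilinear covariant.

Since $\dim E=2n+1$, every element of $\Lambda^{2n}E$ is of the form $v_1\wedge\cdots\wedge v_{2n}$, over any field.
Taking $x_i=v_{2i-1}\wedge v_{2i}$ shows that $\pi$ is surjective.
So the image of $F$ is the set of decomposable bivectors, which are the elements of rank at most $2$.
For $n\ge2$, this is a proper subset of $\g$.

Every bivector is a sum of $n$ decomposable ones, and a generic bivector has rank $2n$. The corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $V$ be the irreducible module of dimension $26$ for $F_4$, and of dimension $7$ for $G_2$.
It is defined over $\mathbb{Q}$, and it carries a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$.
Define $\mu\co V\times V\to\g$ by
$$ \kappa(\mu(u,v),x)=\langle x\cdot u,v\rangle\qquad(x\in\g). $$
This map is bilinear, equivariant, skew-symmetric and nonzero.

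The module $\g$ is a faithful self-dual representation of the reductive group $G$. Therefore every irreducible representation of $G$ is a direct summand of a tensor power of $\g$.
In particular, there is a nonzero equivariant multilinear map $\pi\co\g^k\to V$ for some $k$, which we may take to be defined over $\mathbb{Q}$. Set
$$ F(x_1,\ldots,x_{2k})=\mu\bigl(\pi(x_1,\ldots,x_k),\pi(x_{k+1},\ldots,x_{2k})\bigr). $$
The values of $\pi$ span $V$, so $F\neq0$.

The decomposable elements of $\Lambda^2V$ form a variety of dimension $2\dim V-3$, and the image of $F$ lies in the image of this variety under a linear map.
By Table \ref{table1}, its closure has codimension at least $3$.
Finally, $\g\otimes K$ is Zariski dense in $\g\otimes\Kb$, so $F$ is not surjective over any field $K$.
\end{proof}

We now turn to type $C$. Let $(E,\omega)$ be a symplectic space. An operator $s$ on $E$ is \emph{self-adjoint} if $\omega(sa,b)=\omega(a,sb)$ for all $a,b\in E$.
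The next lemma is a variant of the classical normal form of such operators.

\begin{lemma}\label{lem:lagr}
Assume that $K$ is algebraically closed. Let $s$ be self-adjoint, and let $w\in E$.
Then $E=L\oplus L'$, where $L$ and $L'$ are isotropic $s$-stable subspaces and $w\in L$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim E$.
The generalized eigenspaces of $s$ are mutually orthogonal. We may treat them separately, and so assume that $s^r=0$ and $s^{r-1}\neq0$ for some $r\ge 1$. Set $R=K[s]$.
Each form $(a,b)\mapsto\omega(s^ia,b)$ is skew-symmetric, so every cyclic subspace $Ra$ is isotropic.

Choose $a$ and $b$ with $\omega(s^{r-1}a,b)\ne0$.
The number $\omega(s^ia,s^jb)$ is zero for $i+j\ge r$, and nonzero for $i+j=r-1$.
Hence $E_0=Ra\oplus Rb$ is a nondegenerate subspace, and it is free of rank $2$ over the local ring $R$.
Its orthogonal complement $E_1$ is $s$-stable.

Write $w=w_0+w_1$ with $w_i\in E_i$.
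We have $w_0=s^ja'$ for some $0\le j\le r$ and some $a'\in E_0\setminus sE_0$, and $a'$ is part of an $R$-basis $(a',b')$ of $E_0$.
Then $E_0=Ra'\oplus Rb'$ is a decomposition of the required kind for $w_0$.
We add to it the decomposition of $E_1$ given by the induction hypothesis for $w_1$.
\end{proof}

\begin{lemma}\label{lem:rank2}
Let $s$ and $s'$ be self-adjoint. If $[s,s']$ has rank $2$, then it is nilpotent.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed.
The operator $z=[s,s']$ lies in $sp(E)\simeq S^2E$. A symmetric tensor of rank $2$ is a product of two vectors, so there are $u,w\in E$ with
$$ z(a)=\omega(u,a)\,w+\omega(w,a)\,u\qquad (a\in E). $$
Take $E=L\oplus L'$ as in Lemma \ref{lem:lagr}, and let $h$ act by $1$ on $L$ and by $-1$ on $L'$.
Then $h$ lies in $sp(E)$, commutes with $s$, and satisfies $hw=w$. We get
$$ 0=\tr([h,s]\,s')=\tr(hz)=\omega(u,hw)+\omega(w,hu)=2\,\omega(u,hw)=2\,\omega(u,w). $$
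Thus $z(u)=z(w)=0$, and $z^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $x,y\in sp(E)$, the operator $xy+yx$ is self-adjoint. So
$$ F(x_1,x_2,x_3,x_4)=[\,x_1x_2+x_2x_1\,,\;x_3x_4+x_4x_3\,] $$
is a multilinear covariant of $sp(E)$.
By Lemma \ref{lem:rank2}, it takes no non-nilpotent value of rank $2$.

For a nondegenerate plane $\Pi\subset E$, let $x_\Pi\in sp(E)$ act on $\Pi$ with eigenvalues $1$ and $-1$, and by zero on $\Pi^\perp$.
This element has rank $2$ and is not nilpotent, so $F$ is not surjective.

It remains to see that $F\neq0$. The square of $x_\Pi$ is the orthogonal projection onto $\Pi$.
In a symplectic basis $(e_i,f_i)$, take $\Pi=\langle e_1,f_1\rangle$ and $\Pi'=\langle e_1+e_2,f_1\rangle$.
The projection onto $\Pi$ does not preserve $\Pi'$, so the two projections do not commute.
Hence $F(x_\Pi,x_\Pi,x_{\Pi'},x_{\Pi'})\ne0$.
\end{proof}

\begin{remark}
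The same polynomials work for non-split forms $\g'$ of $\g$, since $\g'\otimes\Kb\simeq\g\otimes\Kb$.
In types $B$, $F$ and $G$, the image of $P$ on $\g'$ is not dense, so it is not a vector space by Lemma \ref{lem:span}.
In type $C$, the same conclusion holds when $\g'$ contains an element which becomes non-nilpotent of rank $2$ over $\Kb$. All real forms contain one.
So the conjecture fails for every real form of a non simply laced simple Lie algebra, including the compact algebras $so(2n+1)$, $n\ge 2$.
\end{remark}

\subsection{Proof of Theorem \ref{dominance}}

In this section $K$ is algebraically closed.
Types $B_n$, $F_4$ and $G_2$ are covered by Theorem \ref{main}.
For the other types, Theorem \ref{absorb} reduces the problem to finding a nonzero multihomogeneous covariant with values in a closed cone $Z\neq\g$.

We begin with $sl_n$ for $n\ge5$. The construction uses cross-ratios, as in the classical bound on the essential dimension of the symmetric group; see \cite{BR}.

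\begin{proof}[Proof for $sl_n$, $n\ge5$]
Let $\mathfrak{t}$ be the space of $\lambda=(\lambda_1,\ldots,\lambda_n)\in K^n$ with sum zero.
For a subset $S\subset\{1,\ldots,n\}$ with four elements, let $J(S)$ be the sum of the squares of the six cross-ratios of the points $\lambda_i$, $i\in S$. Set
$$ z_i=\sum_{S\ni i}J(S),\qquad \hat z_i=z_i-\frac1n\sum_jz_j. $$
The rational map $\hat z\co\mathfrak{t}\dashrightarrow\mathfrak{t}$ is $\mathfrak{S}_n$-equivariant and homogeneous of degree $0$.
It only depends on the $n$ points up to the action of $PGL_2$, so its image has dimension at most $n-3$.

This map is not zero. Indeed,
$$ \hat z_1-\hat z_2=\sum_{T}\bigl(J(T\cup\{1\})-J(T\cup\{2\})\bigr), $$
where $T$ runs over the subsets of $\{3,\ldots,n\}$ with three elements.
This function has rational coefficients. At real points, it tends to $+\infty$ when $\lambda_1$ tends to $\lambda_3$ and the other points stay apart.

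Now set
$$ \varphi(\lambda)=\Bigl(\sum_i\lambda_i^3\Bigr)\prod_{i<j}(\lambda_i-\lambda_j)^2\;\hat z(\lambda). $$
This is a nonzero equivariant polynomial map $\mathfrak{t}\to\mathfrak{t}$, homogeneous of odd degree.
Its image lies in a closed cone of dimension at most $n-2$, whereas $\dim\mathfrak{t}=n-1$.
By equivariance, $\varphi_i=\sum_k a_k(\lambda)\lambda_i^k$ for some homogeneous symmetric polynomials $a_k$.

Regard the $a_k$ as functions of the eigenvalues of a matrix $x\in sl_n$, and set $F(x)=\sum_ka_k(x)x^k$.
The map $F$ commutes with conjugation and with transposition. Since its degree is odd, it also commutes with $x\mapsto-x^T$. It is therefore a nonzero homogeneous covariant.
If $x$ has eigenvalues $\lambda$, then $F(x)$ has eigenvalues $\varphi(\lambda)$. So $F$ takes its values in a proper closed cone.
\end{proof}

For the remaining cases we use rational covariants.
Let $X=\g^d$, and let $\Bbbk=K(X)^G$ be the field of rational invariants.
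For a finite-dimensional $G$-module $M$, let $\widetilde M=(K(X)\otimes M)^G$ be the $\Bbbk$-space of equivariant rational maps $X\dashrightarrow M$.

\begin{lemma}\label{lem:twist}
\begin{itemize}
\item[\rm{(i)}] The natural map $K(X)\otimes_\Bbbk\widetilde M\to K(X)\otimes_KM$ is an isomorphism.
\item[\rm{(ii)}] Let $Z\subset\g$ be a closed cone. If some nonzero $z\in\widetilde\g$ takes its values in $Z$, then so does some nonzero multihomogeneous covariant.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the standard no-name lemma, and we recall the argument.
Consider a shortest $K(X)$-linear relation between elements of $\widetilde M$, with one coefficient equal to $1$. Subtracting its translates under $G$ shows that its coefficients lie in $\Bbbk$. This gives injectivity.

For surjectivity, let $U\subset X$ be the affine open set of bases of $\g$. The group $G$ acts freely on $U$, so its orbits are closed in $U$.
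As $G$ is reductive, every equivariant map from an orbit to $M$ extends to an equivariant regular map on $U$.
Hence the values of such maps at any given point of $U$ exhaust $M$.

For (ii), the polynomials $q$ such that $qz$ is polynomial form a $G$-stable principal ideal of $K[X]$.
A generator is a semi-invariant. One of its powers $q$ is invariant, since every character of $G$ has finite order.
Then $F=qz$ is a nonzero covariant with values in $Z$.
The part of $F$ of lowest degree $e$ in the variable $x_i$ is the value at $\varepsilon=0$ of $\varepsilon^{-e}F(\ldots,\varepsilon x_i,\ldots)$, so it also takes its values in $Z$.
We apply this to each variable in turn.
\end{proof}

We use the basic theory of algebras with involution, for which we refer to \cite{KMRT}.

\begin{proof}[Proof for $so_{2n}$ and $sp_{2n}$, $n$ not a power of $2$]
The group $G$ acts by conjugation on $M=M_{2n}(K)$, and this action commutes with the adjoint involution $\sigma$.
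By Lemma \ref{lem:twist} (i), the algebra $A=\widetilde M$ is central simple of degree $2n$ over $\Bbbk$. It carries the $\Bbbk$-linear involution $\sigma$, and $\widetilde\g=\{z\in A\mid\sigma(z)=-z\}$.

Write $A=M_r(D)$, with $D$ a division algebra of degree $e$, so that $2n=re$.
Since $A\simeq A^{\mathrm{op}}$, its Brauer class has order at most $2$, and so $e$ is a power of $2$.
As $n$ has an odd prime factor, we have $r\ge3$.

The elements of $M_r(D)$ with a single nonzero entry span $A$. So one of them, say $a$, is not fixed by $\sigma$.
As a matrix over $K(X)$, the element $a$ has rank $e$.
Hence $z=a-\sigma(a)$ is a nonzero element of $\widetilde\g$ of rank at most $2e<2n$.
We conclude by Lemma \ref{lem:twist} (ii), taking for $Z$ the cone of singular elements of $\g$.
\end{proof}

This covers $sl_4\simeq so_6$. The last case is $sl_3$, for which we follow the treatment of trace forms in \cite{HKRT}.

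\begin{proof}[Proof for $sl_3$]
Let $M=M_3(K)\times M_3(K)$, with the involution $\tau(a,b)=(b^T,a^T)$.
The map $x\mapsto(x,-x^T)$ identifies $sl_3$ with the traceless $\tau$-skew elements of $M$.
The action of $G$ extends to $(M,\tau)$, with $x\mapsto -x^T$ exchanging the two factors.

By Lemma \ref{lem:twist} (i), the algebra $B=\widetilde M$ is central simple of degree $3$ over the quadratic extension $L=K(X)^{PGL_3}$ of $\Bbbk$, and $\tau$ is a unitary involution on it.
Let $Q$ be the quadratic form $b\mapsto\mathrm{Trd}(b^2)$ on the $\Bbbk$-space of $\tau$-symmetric elements of $B$ with reduced trace zero.

The algebra $B$ is split by an extension $\Bbbk'$ of $\Bbbk$ of odd degree.
Indeed, if $B$ is not split, then it is a division algebra. Any symmetric element outside $\Bbbk$ then generates a cubic extension $\Bbbk'$ of $\Bbbk$, and $L\Bbbk'$ is a maximal subfield of $B$.

Over $\Bbbk'$, the involution $\tau$ is adjoint to a hermitian form. An orthogonal basis gives three symmetric orthogonal idempotents $e_1,e_2,e_3$ of rank one.
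If $\zeta\in K$ is a primitive cube root of unity, then $e_1+\zeta e_2+\zeta^2e_3$ is an isotropic vector for $Q$.
By Springer's theorem, a quadratic form which becomes isotropic over an extension of odd degree is isotropic. So $Q$ has a nonzero isotropic vector $b$ over $\Bbbk$.

Choose a nonzero $\theta\in L$ with $\tau(\theta)=-\theta$.
Then $z=\theta b$ is a nonzero element of $\widetilde\g$ with values in the cone $Z=\{x\mid\tr(x^2)=0\}$, and Lemma \ref{lem:twist} (ii) applies.
\end{proof}

\subsection{The remaining types}

For $sl_2$, every Lie polynomial which is not an identity is dominant \cite{BGKP}.
The dominance question thus remains open only in types $E_6$, $E_7$ and $E_8$, and in types $C_n$ and $D_n$ with $n\ge4$ a power of $2$.
By Lemma \ref{lem:twist} (ii), it would be enough to find a nonzero element of $\widetilde\g$ with values in a proper closed cone.

\section{Forests and connected trees}\label{sec:4}

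In this section we prove Theorem \ref{absorb}.
Section \ref{sec:41} introduces the spaces of functions involved.
In Section \ref{sec:42} we write a multiple of any covariant in terms of forests, and in Section \ref{sec:43} we merge the components of these forests.
Until Section \ref{sec:44}, the field $K$ is algebraically closed.

\subsection{Three spaces of functions}\label{sec:41}

Fix a countable set of variables ranging over $\g$, and consider polynomial functions of finitely many of them. We define three spaces of such functions.
\begin{itemize}
\item $\cL$ is the space of $\g$-valued functions given by Lie polynomials.
\item $\cA$ is the algebra of $\End(\g)$-valued functions spanned by the products $\ad P_1\cdots\ad P_k$, with $k\ge1$ and $P_i\in\cL$.
\item $\cR$ is the unital algebra of scalar functions generated by the traces of the elements of $\cA$.
\end{itemize}
The three spaces are stable under permutations of the variables, and $\cA\cL\subset\cL$.
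The algebra $\cR$ is a domain, and its elements are $G$-invariant.
It contains $\kappa(P,Q)=\tr(\ad P\,\ad Q)$ for all $P,Q\in\cL$, so it contains the weights of all forests.
We write $\cR\cL$ for the span of the products $rP$, with $r\in\cR$ and $P\in\cL$.

\subsection{Reduction to forests}\label{sec:42}

The following statement takes the place of the basis of Riordan trees of \cite{MS}.

\begin{proposition}\label{prop:forest}
Let $F(x_1,\ldots,x_m)$ be a covariant, and let $y_1,\ldots,y_d$ be new variables.
There is a nonzero $q\in\cR$, depending only on $y_1,\ldots,y_d$, such that $qF\in\cR\cL$.
\end{proposition}

\begin{proof}
Let $\cR_0\subset\cR$ be the subalgebra generated by the struts and tripods
\begin{equation}\label{eq:gens}
\kappa(y_i,y_j)\quad\textrm{and}\quad\kappa([y_i,y_j],y_k)\qquad(1\le i,j,k\le d).
\end{equation}
It contains $\Delta=\det(\kappa(y_i,y_j))$.
The open set $U\subset\g^d$ where $\Delta\ne0$ is the set of bases of $\g$.

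We claim that every $G$-invariant regular function $\varphi$ on $U$ lies in the field of fractions of $\cR_0$.
The functions (\ref{eq:gens}) determine the structure constants of $\g$ in the basis $y=(y_1,\ldots,y_d)$.
Two bases at which they agree therefore differ by an element of $G$.
So $\varphi$ is constant on the fibers of the map defined on $U$ by the functions (\ref{eq:gens}).
In characteristic zero, this implies that $\varphi$ is a rational function of them; see \cite[Lemma 2.1]{PV}. This proves the claim.

For $y\in U$, write $x_k=\sum_i\xi_{ki}\,y_i$.
By Cramer's rule, $\Delta\,\xi_{ki}$ is a combination of the functions $\kappa(x_k,y_j)$ with coefficients in $\cR_0$, so it lies in $\cR$.
Expanding $F$ in monomials $\xi^\alpha$ in the $\xi_{ki}$ gives a finite sum
$$ F(x_1,\ldots,x_m)=\sum_\alpha\xi^\alpha F_\alpha(y)=\sum_{\alpha,j}\xi^\alpha\,\varphi_{\alpha j}(y)\,y_j. $$
Here the $F_\alpha$ are covariants in $y$, and the $\varphi_{\alpha j}$ are their coordinates in the basis $y$.
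These coordinates are $G$-invariant regular functions on $U$.

By the claim, there is a nonzero $q_0\in\cR_0$ such that all $q_0\varphi_{\alpha j}$ lie in $\cR_0$.
Set $q=\Delta^{\deg F}q_0$. Then $qF$ agrees with an element of $\cR\cL$ for $y\in U$, and hence everywhere.
\end{proof}

\subsection{Merging the components}\label{sec:43}

The next statement takes the place of \cite[Lemma 3.4]{MS}. Its proof is the method of \cite{Ra,Zu}.

\begin{proposition}\label{prop:merge}
There is a nonzero $c_0\in\cR$, without constant term, such that $c_0\,\cR\cL\subset\cL$.
\end{proposition}

For $P_1,\ldots,P_d\in\cL$ and $E_0,\ldots,E_d\in\cA$, consider the Capelli expression
$$ C(P_1,\ldots,P_d;E_\bullet)=\sum_{\sigma\in\mathfrak{S}_d}\mathrm{sgn}(\sigma)\,E_0\,(\ad P_{\sigma(1)})\,E_1\cdots E_{d-1}\,(\ad P_{\sigma(d)})\,E_d. $$
The span $\mathcal{J}$ of these expressions is a two-sided ideal of $\cA$.

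\begin{lemma}\label{lem:capelli}
\begin{itemize}
\item[\rm{(i)}] We have $\cR\mathcal{J}\subset\mathcal{J}$.
\item[\rm{(ii)}] There is an element $N\in\mathcal{J}$ which takes the value $\mathrm{Id}$ at some point.
\end{itemize}
\end{lemma}

\begin{proof}
At each point, $C$ is an alternating multilinear function of the $d$ vectors $P_1,\ldots,P_d$, which lie in a space of dimension $d$.
For every $E\in\cA$, we therefore have
$$ \tr(E)\,C(P_1,\ldots,P_d;E_\bullet)=\sum_{i=1}^dC(P_1,\ldots,EP_i,\ldots,P_d;E_\bullet). $$
Each $EP_i$ lies in $\cL$, so the right-hand side lies in $\mathcal{J}$. This proves (i).

For (ii), choose a point $p$ at which the variables $y_1,\ldots,y_d$ take as values a basis $v_1,\ldots,v_d$ of $\g$.
The values at $p$ of the elements of $\cA$ form the algebra generated by $\ad\g$.
The adjoint module is irreducible, so this algebra is $\End(\g)$ by Burnside's theorem.

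The matrices $\ad v_1,\ldots,\ad v_d$ are linearly independent.
Hence there are $d$ matrix positions $(a_i,b_i)$ such that
$$ \delta=\det\bigl((\ad v_j)_{a_ib_i}\bigr)_{1\le i,j\le d}\neq0. $$
Write $e_{a,b}$ for the matrix units of $\End(\g)$, and choose $E_0,\ldots,E_d\in\cA$ with
$$ E_0(p)=e_{1,a_1},\qquad E_i(p)=e_{b_i,a_{i+1}}\ \ (0<i<d),\qquad E_d(p)=e_{b_d,1}. $$
The value of $C(y_1,\ldots,y_d;E_\bullet)$ at $p$ is then $\delta\,e_{1,1}\neq0$.
So the values of $\mathcal{J}$ at $p$ form a nonzero ideal of the simple algebra $\End(\g)$, and this ideal contains $\mathrm{Id}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
Let $N$ be as in Lemma \ref{lem:capelli} (ii), and set $c_0=\det N$.
This function is nonzero. It has no constant term, since $N$ has none.

The coefficients of the characteristic polynomial of $N$ are polynomials in the traces of its powers, so they lie in $\cR$.
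By the Cayley--Hamilton theorem,
$$ c_0\,\mathrm{Id}=\sum_{k=1}^dr_kN^k\quad\textrm{for some }r_k\in\cR. $$
Lemma \ref{lem:capelli} (i) now shows that $c_0r\,\mathrm{Id}$ lies in $\mathcal{J}\subset\cA$ for every $r\in\cR$.
Applying this operator to $P\in\cL$ gives $c_0rP\in\cL$.
\end{proof}

\subsection{Proof of Theorem \ref{absorb}}\label{sec:44}

Assume first that $K$ is algebraically closed.
Take $q$ as in Proposition \ref{prop:forest} and $c_0$ as in Proposition \ref{prop:merge}.
After permuting the variables, we may assume that $c_0$ does not involve $x_1,\ldots,x_m$.
Then $c_1=c_0q$ is a nonzero invariant without constant term. It does not involve $x_1,\ldots,x_m$, and
$$ c_1F=c_0\,(qF)\in c_0\,\cR\cL\subset\cL. $$
Let $P_1$ be a Lie polynomial which defines the function $c_1F$.

Choose a nonzero multihomogeneous component $c_2$ of $c_1$.
Since $F$ is multihomogeneous, $c_2F$ is a multihomogeneous component of $c_1F$.
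It is thus defined by the component $P_2$ of $P_1$ of the same multidegree.

We now polarize the identity $P_2=c_2F$ completely in the variables of $c_2$.
This means that we replace each variable of degree $e$ by a sum of $e$ new variables, and keep the part which is linear in each new variable.
We obtain (\ref{eq:absorb}), where $c$ is the full polarization of $c_2$. The form $c$ is invariant, and it is nonzero because the characteristic is zero.
The polynomial $P$ is linear in each variable of $c$, and it has the same degree as $F$ in each $x_i$.

For a general field $K$, we first obtain $P$ and $c$ over $\Kb$.
Choose a $K$-linear map $\Kb\to K$ which does not vanish on all the coefficients of $c$ in a basis of $\g$, and apply it to the coefficients of $P$ and of $c$.
Since $F$ and the bracket are defined over $K$, this gives an identity $P'=c'F$ over $K$, with $c'\neq0$.
Finally, $c'$ is $G$-invariant, because $P'$ and $F$ are equivariant and $F\ne0$. \qed

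\begin{thebibliography}{99}

\bibitem{AEV} B.~E. Anzis, Z.~M. Emrich and K.~G. Valiveti, \emph{On the images of Lie polynomials evaluated on Lie algebras}, Linear Algebra Appl. 469 (2015), 51--75.

\bibitem{BGKP} T. Bandman, N. Gordeev, B. Kunyavski\u{\i} and E. Plotkin, \emph{Equations in simple Lie algebras: variations on a theme of Borel}, J. Algebra 355 (2012), 67--79.

\bibitem{Bo} A. Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. 29 (1983), 151--164.

\bibitem{BS} M. Bre\v{s}ar and P. \v{S}emrl, \emph{The Waring problem for matrix algebras}, Israel J. Math. 253 (2023), 381--405.

\bibitem{BR} J. Buhler and Z. Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. 106 (1997), 159--179.

\bibitem{CV} S.~V. Chmutov and A.~N. Varchenko, \emph{Remarks on the Vassiliev knot invariants coming from $sl_2$}, Topology 36 (1997), 153--178.

\bibitem{HKRT} D. Haile, M.-A. Knus, M. Rost and J.-P. Tignol, \emph{Algebras of odd degree with involution, trace forms and dihedral extensions}, Israel J. Math. 96 (1996), 299--340.

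\bibitem{KMPR} A. Kanel-Belov, S. Malev, C. Pines and L. Rowen, \emph{The images of multilinear and semihomogeneous polynomials on the algebra of octonions}, Linear Multilinear Algebra 72 (2024).

\bibitem{KMR1} A. Kanel-Belov, S. Malev and L. Rowen, \emph{The images of non-commutative polynomials evaluated on $2\times2$ matrices}, Proc. Amer. Math. Soc. 140 (2012), 465--478.

\bibitem{KMR2} A. Kanel-Belov, S. Malev and L. Rowen, \emph{The images of Lie polynomials evaluated on matrices}, Comm. Algebra 45 (2017), 4801--4808.

\bibitem{KMRY} A. Kanel-Belov, S. Malev, L. Rowen and R. Yavich, \emph{Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov--Kaplansky conjecture}, SIGMA 16 (2020), 071.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem{Ma} S. Malev, \emph{The images of non-commutative polynomials evaluated on $2\times2$ matrices over an arbitrary field}, J. Algebra Appl. 13 (2014), 1450004.

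\bibitem{MS} J.-B. Meilhan and S. Suzuki, \emph{Riordan trees and the homotopy $sl_2$ weight system}, arXiv:1507.04454.

\bibitem{PV} V.~L. Popov and E.~B. Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{Ra} Yu.~P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{Sp} \v{S}. \v{S}penko, \emph{On the image of a noncommutative polynomial}, J. Algebra 377 (2013), 298--311.

\bibitem{Zu} K.~A. Zubrilin, \emph{Algebras satisfying Capelli identities}, Sb. Math. 186 (1995), 359--370.

\end{thebibliography}
\end{document}
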